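\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=3.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\bd}[1]{\boldsymbol{#1}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[$abcd$ solitary waves over a variable bottom: a short proof]{A short proof of the persistence of $abcd$ Boussinesq solitary waves over a slowly variable bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the Hamiltonian $abcd$ Boussinesq system over a moving bottom $h=\ve h_0(\ve t,\ve x)$. De Laire, Goubet, Mart\'inez Martini, Mu\~noz and Poblete showed that a stable solitary wave coming from $t=-\infty$ survives its encounter with such a bottom, up to an error of order $\ve^{1/2}$ in the energy space. Their proof rests on a second-order approximate solution and on a corrected energy functional.

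In this paper, we give a short, self-contained proof of their theorem that needs neither. We compare the solution with translates of the unperturbed wave, at its original speed, and observe that the classical Lyapunov argument closes on the whole time axis at once. The resulting bound holds at every time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

\subsection{Setting of the problem}
We study solitary waves of the system
\begin{equation}\label{abcd}
\begin{cases}
(1-\px^2)\pt\eta+\px\big(a\,\px^2u+u+u(\eta+h)\big)=(-1+a_1\px^2)\pt h,\\[2pt]
(1-\px^2)\pt u+\px\big(c\,\px^2\eta+\eta+\frac12u^2\big)=c_1\pt^2\px h,
\end{cases}
\qquad (t,x)\in\R\times\R,
\end{equation}
where $a,c<0$ and $a_1,c_1\in\R$. The real unknowns $\eta$ and $u$ are the surface elevation and the horizontal velocity of a shallow layer of water, and the given function $h(t,x)$ describes the bottom. For $h=0$, this is the generic Hamiltonian case of the $abcd$ systems of Bona, Chen and Saut \cite{BCS1,BCS2}, normalized so that $b=d=1$. The model with a variable bottom is due to M.~Chen \cite{Chen03}.

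\subsection{The Cauchy problem}
We write $\bd\eta=(\eta,u)$ and work in the energy space $X:=H^1(\R)\times H^1(\R)$. When $h=0$, the system is locally well-posed in $X$ \cite{BCS2}, and it conserves the energy and the momentum
\[
H[\bd\eta]:=\frac12\int\big(-a(\px u)^2-c(\px\eta)^2+u^2+\eta^2+u^2\eta\big),\qquad
P[\bd\eta]:=\int(\eta u+\px\eta\,\px u).
\]
A moving bottom destroys both conservation laws. For the long-time behavior of small solutions, see \cite{KMPP} when the bottom is flat and \cite{MMP} when it is not.

\subsection{Solitary waves}
A solitary wave of speed $\omega$ is a nonzero solution $\bd Q_\omega(x-\omega t-x_0)$ of \eqref{abcd} with $h=0$, whose profile $\bd Q_\omega=(R_\omega,Q_\omega)\in X$ satisfies
\begin{equation}\label{profile}
\begin{aligned}
cR_\omega''+R_\omega+\tfrac12Q_\omega^2&=\omega(1-\px^2)Q_\omega,\\
aQ_\omega''+Q_\omega+R_\omega Q_\omega&=\omega(1-\px^2)R_\omega.
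\end{aligned}
\end{equation}
In other words, $\bd Q_\omega$ is a critical point of the action
\[
S:=H-\omega P .
\]
Ground states were constructed in \cite{BCL}. Explicit waves were found in \cite{Chen98}, and their spectral stability was studied in \cite{HSS}. For nonlinear stability over a flat bottom, see \cite{CNS,CQS}.

\subsection{Main result}
Our purpose is to give a simple proof of the main theorem of de Laire, Goubet, Mart\'inez Martini, Mu\~noz and Poblete \cite[Theorem 1.2]{LGMMP}. We first recall its hypotheses.

\medskip
\noindent{\bf Hypotheses on the bottom.}
We fix $h_0\in C^\infty(\R^2)$ and assume that, for some constants $k_0,l_0,C_{k,l}>0$,
\begin{equation}\label{hypoH}
h(t,x)=\ve h_0(\ve t,\ve x),\qquad
|\partial_s^k\partial_y^lh_0(s,y)|\le C_{k,l}\,e^{-k_0|s|}e^{-l_0|y|}\quad(k,l\ge0).
\end{equation}

\medskip
\noindent{\bf Hypotheses on the solitary wave.}
The speed satisfies
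\begin{equation}\label{velo}
0<\omega<\min\{1,\sqrt{ac}\}.
\end{equation}
The Hessian of $S$ at $\bd Q_\omega$ is
\[
\cL:=\begin{pmatrix}
c\px^2+1&-\omega(1-\px^2)+Q_\omega\\
-\omega(1-\px^2)+Q_\omega&a\px^2+1+R_\omega
\end{pmatrix},
\]
a self-adjoint operator on $L^2\times L^2$ with domain $H^2\times H^2$ and form domain $X$. We assume that the wave is \emph{stable}, meaning that:
\begin{enumerate}
\item[$(i)$] $\ker\cL$ is spanned by $\bd Q_\omega'$;
\item[$(ii)$] $\cL$ has exactly one negative eigenvalue, whose eigenspace is spanned by one function $\Phi_{-1}$;
\item[$(iii)$] $\bd Q_\omega$ lies on a differentiable curve $w\mapsto\bd Q_w\in H^2\times H^2$ of profiles of speed $w$, and $\frac{d}{dw}P[\bd Q_w]<0$ at $w=\omega$.
\end{enumerate}

Fix $\delta_0>0$ and set $T_\ve:=\ve^{-1-\delta_0}$.

\begin{theorem}\label{MT}
Assume \eqref{hypoH}, \eqref{velo} and $(i)$--$(iii)$, and let $x_0\in\R$. There are $C_0,\ve_0>0$ such that, for every $\ve\in(0,\ve_0)$, there exist a solution $\bd\eta\in C(\R,X)\cap L^\infty(\R,X)$ of \eqref{abcd} and a function $\rho\in C^1(\R)$ with
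\begin{equation}\label{Global}
\|\bd\eta(t)-\bd Q_\omega(\cdot-\rho(t))\|_X+|\rho'(t)-\omega|\le C_0\,\ve^{1/2}\min\{1,e^{k_0\ve t/2}\}
\quad\text{for all }t\in\R .
\end{equation}
They have the following properties.
\begin{enumerate}
\item Generalized solitary wave: $\|\bd\eta(t)-\bd Q_\omega(\cdot-\omega t-x_0)\|_X\to0$ as $t\to-\infty$.
\item Pre-interaction regime: with $\nu_0:=k_0/4$,
\[
\|\bd\eta(t)-\bd Q_\omega(\cdot-\omega t-x_0)\|_X\le C_0e^{\nu_0\ve t}\quad\text{for }t\le-T_\ve .
\]
\item Interaction regime: $\rho_\ve:=\rho(T_\ve)$ satisfies $\rho_\ve\ge\frac12\omega T_\ve\gg\ve^{-1}$, and
\[
\|\bd\eta(T_\ve)-\bd Q_\omega(\cdot-\rho_\ve)\|_X\le C_0\ve^{1/2}.
\]
\item Exit regime: for $t\ge T_\ve$,
\[
\|\bd\eta(t)-\bd Q_\omega(\cdot-\rho(t))\|_X\le C_0\ve^{1/2},\qquad|\rho'(t)-\omega|\le C_0\ve^{1/2}.
\]
\end{enumerate}
\end{theorem}

Items (1)--(4) are the conclusions of \cite[Theorem 1.2]{LGMMP}, and \eqref{Global} is a version of their bounds that is uniform in time. In \cite{LGMMP} the profile is also assumed to be even. We use neither its parity nor its exponential decay.

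\subsection{Novelty and scope of the present work}
The only earlier proof that we know is that of \cite{LGMMP}, which treats the three regimes separately. On $[-T_\ve,T_\ve]$, following the method developed for gKdV in \cite{Mu}, it builds an approximate solution with two correctors, the second of which is not square integrable and has to be truncated. It then modulates the time variable and controls the error by a corrected energy. What is new here is the observation that all of this \cite[Sections 4 and 5]{LGMMP} can be dispensed with: one estimate around $\bd Q_\omega$ itself covers the three regimes. We also need no local energy estimate in the construction, since a weak limit is enough. We do not recover the correctors or the effective equations for the speed and the position derived in \cite{LGMMP}, which are not part of the theorem.

The tools are classical. The coercivity of the action goes back to Benjamin \cite{Be}, Bona \cite{Bo}, Weinstein \cite{We}, and Grillakis, Shatah and Strauss \cite{GSS}; for the use of the squared momentum defect, see for instance \cite{DGR}. Almost conserved Lyapunov functionals were applied to KdV solitons in slowly varying media by Dejak and Sigal \cite{DS} and by Holmer \cite{Ho}, who also obtains a square-root error. Constructing a solution from data prescribed at times tending to infinity is the method of Merle \cite{Me} and Martel \cite{Ma}; weak limits serve this purpose in \cite{CM}. Finally, versions of the three lemmas of Section \ref{S2} appear in \cite[Section 2]{LGMMP}, and that paper already uses a Lyapunov argument around $\bd Q_\omega$ for $|t|\ge T_\ve$. We prove everything that we need, apart from textbook results.

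\subsection*{Idea of proof}
The distance $Z$ from the solution to the translates of $\bd Q_\omega$ is controlled by the variations of the action and of the momentum:
\[
Z^2\lesssim|\Delta S|+|\Delta P|^2 .
\]
The right-hand side of \eqref{abcd} has size $\ve^{1/2}$ in $L^1_tL^2_x$. It changes $P$ by $O(\ve^{1/2})$, which is affordable because $\Delta P$ is squared. It changes $S$ only by $O(\ve^{1/2}Z)$, because the gradient of $S$ vanishes at the wave. The remaining perturbation $\px(hu)$ has size one in $L^1_tL^2_x$, but it is Hamiltonian. After adding $\frac12\int hu^2=O(\ve)$ to the action, it contributes to both variations only through $\pt h$ and $\px h$, which are $O(\ve)$ in $L^1_tL^\infty_x$. Hence $Z^2\lesssim\ve+\ve^{1/2}Z$, that is, $Z\lesssim\ve^{1/2}$.

\subsection*{Organization of this paper}
Section \ref{S2} contains the local theory, two identities and the coercivity lemma. In Section \ref{S3} we prove the main estimate and construct the solution. Items (1)--(4) are deduced in Section \ref{S4}.

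\section{Preliminaries}\label{S2}

We write $\bd Q:=\bd Q_\omega$, $D:=1-\px^2$ and $J(\eta,u):=(u,\eta)$. The symbols $L^2$ and $H^s$ are also used for pairs of functions. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2$ product, or the duality between $H^{-1}$ and $X$, and $\nabla$ is the corresponding gradient. Constants implicit in $\lesssim$ and $O(\cdot)$ are independent of $\ve\in(0,1)$, of time, and of the initial time.

\subsection{Size of the bottom}
Denote the right-hand side of \eqref{abcd} by $\bd f$, and set
\[
m(t):=\ve^{1/2}\min\{1,e^{k_0\ve t/2}\}.
\]
This function is nondecreasing and at most $\ve^{1/2}$. By \eqref{hypoH},
\[
\ve^{-1}\|h(t)\|_{L^\infty}+\ve^{-2}\|(\pt h,\px h)(t)\|_{L^\infty}+\ve^{-3/2}\|\bd f(t)\|_{L^2}\lesssim e^{-k_0\ve|t|}.
\]
Since $e^{-k_0\ve|t|}\le\ve^{-1}m(t)^2$ and $\int_{-\infty}^te^{-k_0\ve|s|}ds\lesssim\ve^{-2}m(t)^2$, it follows that
\begin{equation}\label{size}
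\begin{aligned}
\|h(t)\|_{L^\infty}+\int_{-\infty}^t\|(\pt h,\px h)(s)\|_{L^\infty}\,ds&\lesssim m(t)^2,\\
\|\bd f(t)\|_{L^2}+\int_{-\infty}^t\|\bd f(s)\|_{L^2}\,ds&\lesssim m(t).
\end{aligned}
\end{equation}

\subsection{Local well-posedness}
System \eqref{abcd} reads $\pt\bd\eta=\cA\bd\eta+N(t,\bd\eta)$, where
\[
\cA\bd\eta:=-D^{-1}\px\big(u+a\px^2u,\ \eta+c\px^2\eta\big),\qquad
N(t,\bd\eta):=D^{-1}\bd f-D^{-1}\px\big(u(\eta+h),\ \tfrac12u^2\big).
\]
The operator $\cA$ has order one. At each frequency $\xi$, the linear flow preserves the quantity $(1-c\xi^2)|\hat\eta|^2+(1-a\xi^2)|\hat u|^2$. As $a,c<0$, it follows that $e^{t\cA}$ is a bounded, strongly continuous group on every $H^s$. Duhamel's formula is
\begin{equation}\label{Duhamel}
\bd\eta(t)=e^{(t-t_0)\cA}\bd\eta(t_0)+\int_{t_0}^te^{(t-s)\cA}N(s,\bd\eta(s))\,ds .
\end{equation}

\begin{lemma}\label{LWP}
Given $t_0\in\R$ and $\bd\eta(t_0)\in H^2$, there are $T^*\in(t_0,\infty]$ and a solution $\bd\eta\in C([t_0,T^*),H^2)\cap C^1([t_0,T^*),X)$ of \eqref{abcd} and \eqref{Duhamel}, which is unbounded in $X$ if $T^*<\infty$.
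\end{lemma}

\begin{proof}
The space $H^1$ is an algebra and $D^{-1}\px$ gains one derivative. Hence $N:\R\times X\to H^2$ is continuous, and it is bounded and Lipschitz on bounded subsets of $X$, uniformly in $t$. The contraction principle gives a maximal solution of \eqref{Duhamel} in $C([t_0,T^*),X)$, with the stated blow-up alternative. Since $N$ takes values in $H^2$, \eqref{Duhamel} shows that $\bd\eta$ is continuous in $H^2$. Then $\pt\bd\eta=\cA\bd\eta+N(t,\bd\eta)$ is continuous in $X$.
\end{proof}

\subsection{Modified action and momentum}
Set $S_h[\bd\eta]:=S[\bd\eta]+\frac12\int hu^2$. Then $\nabla P[\bd\eta]=JD\bd\eta$ and
\[
\nabla S_h[\bd\eta]=\big(c\px^2\eta+\eta+\tfrac12u^2,\ a\px^2u+u+u(\eta+h)\big)-\omega JD\bd\eta,
\]
so that \eqref{abcd} is equivalent to
\begin{equation}\label{Ham}
\pt\bd\eta+\omega\px\bd\eta=D^{-1}\bd f-D^{-1}\px J\nabla S_h[\bd\eta].
\end{equation}

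\begin{lemma}\label{identities}
The solutions given by Lemma \ref{LWP} satisfy
\begin{align}
\frac d{dt}P[\bd\eta]&=\langle J\bd\eta,\bd f\rangle-\frac12\int u^2\px h,\label{dP}\\
\frac d{dt}S_h[\bd\eta]&=\langle\nabla S_h[\bd\eta],D^{-1}\bd f\rangle+\frac12\int u^2(\pt h+\omega\px h).\label{dS}
\end{align}
\end{lemma}

\begin{proof}
Since $\bd\eta(t)\in H^2$, both gradients belong to $L^2$. The invariance of $P$ and $S$ under translations gives
\[
\langle\nabla P[\bd\eta],\px\bd\eta\rangle=0,\qquad
\langle\nabla S_h[\bd\eta],\px\bd\eta\rangle=\int hu\,\px u=-\frac12\int u^2\px h .
\]
Pairing \eqref{Ham} with $\nabla P[\bd\eta]=JD\bd\eta$, we get $\frac d{dt}P[\bd\eta]=\langle J\bd\eta,\bd f\rangle+\langle\px\bd\eta,\nabla S_h[\bd\eta]\rangle$, which is \eqref{dP}. For \eqref{dS}, write $\frac d{dt}S_h[\bd\eta]=\langle\nabla S_h[\bd\eta],\pt\bd\eta\rangle+\frac12\int u^2\pt h$, insert \eqref{Ham}, and use that $D^{-1}\px J$ is skew-adjoint on $L^2$.
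\end{proof}

\subsection{Coercivity}

\begin{lemma}\label{coer}
There is $\delta>0$ such that, if $\|\bd z\|_X\le\delta$ and $\langle\bd z,\bd Q'\rangle=0$, then
\[
\|\bd z\|_X^2\lesssim\big|S[\bd Q+\bd z]-S[\bd Q]\big|+\big|P[\bd Q+\bd z]-P[\bd Q]\big|^2 .
\]
\end{lemma}

\begin{proof}
Let $\cL_0$ be obtained from $\cL$ by deleting $Q_\omega$ and $R_\omega$. By \eqref{velo}, for all $\bd z=(z_1,z_2)\in X$,
\begin{equation}\label{L0}
\langle\cL_0\bd z,\bd z\rangle=\int\big(|c|(z_1')^2+|a|(z_2')^2-2\omega z_1'z_2'\big)+\int\big(z_1^2+z_2^2-2\omega z_1z_2\big)\gtrsim\|\bd z\|_X^2 .
\end{equation}
The difference $\cL-\cL_0$ is the multiplication by a bounded matrix that vanishes at infinity, so it is relatively compact. By Weyl's theorem, $\cL$ has the same essential spectrum as $\cL_0$, and this set has a positive lower bound. Hypotheses $(i)$ and $(ii)$ and the spectral theorem therefore give
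\begin{equation}\label{gap}
\langle\cL\bd p,\bd p\rangle\gtrsim\|\bd p\|_{L^2}^2\quad\text{for all $\bd p\in X$ with }\langle\bd p,\bd Q'\rangle=\langle\bd p,\Phi_{-1}\rangle=0 .
\end{equation}

Let $\bd\psi$ be $\partial_w\bd Q_w|_{w=\omega}$ minus its $L^2$ projection on $\bd Q'$. Differentiating \eqref{profile} with respect to the speed, and using $\cL\bd Q'=0$ and $(iii)$, we find
\[
\cL\bd\psi=\nabla P[\bd Q],\qquad\langle\cL\bd\psi,\bd\psi\rangle=\frac d{dw}P[\bd Q_w]\Big|_{w=\omega}=:-\gamma<0 .
\]
In particular $\langle\bd\psi,\Phi_{-1}\rangle\ne0$, by \eqref{gap}. Given $\bd z\in X$ with $\langle\bd z,\bd Q'\rangle=0$, put $\alpha:=\langle\bd z,\Phi_{-1}\rangle/\langle\bd\psi,\Phi_{-1}\rangle$. Then \eqref{gap} applies to $\bd p:=\bd z-\alpha\bd\psi$, whence
\[
\|\bd z\|_{L^2}^2\lesssim\|\bd p\|_{L^2}^2+\alpha^2\lesssim\langle\cL\bd p,\bd p\rangle+\gamma\alpha^2
=\langle\cL\bd z,\bd z\rangle-2\alpha\langle\nabla P[\bd Q],\bd z\rangle .
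\]
Here $|\alpha|\lesssim\|\bd z\|_{L^2}$. Moreover, $\|\bd z\|_X^2\lesssim|\langle\cL\bd z,\bd z\rangle|+\|\bd z\|_{L^2}^2$ by \eqref{L0}. Young's inequality thus yields
\[
\|\bd z\|_X^2\lesssim|\langle\cL\bd z,\bd z\rangle|+\langle\nabla P[\bd Q],\bd z\rangle^2 .
\]
Finally, since $\nabla S[\bd Q]=0$,
\begin{align*}
S[\bd Q+\bd z]-S[\bd Q]&=\tfrac12\langle\cL\bd z,\bd z\rangle+O(\|\bd z\|_X^3),\\
P[\bd Q+\bd z]-P[\bd Q]&=\langle\nabla P[\bd Q],\bd z\rangle+O(\|\bd z\|_X^2),
\end{align*}
and the remainders are absorbed when $\delta$ is small.
\end{proof}

We fix such a $\delta$, with $\delta\le\frac12\|\bd Q'\|_{L^2}$.

\section{Construction of the generalized solitary wave}\label{S3}

\subsection{Uniform estimates}
The following proposition is the core of the proof. It is established in the next two subsections.

\begin{proposition}\label{unif}
There are $C,\ve_0>0$ with the following property. Let $\ve\in(0,\ve_0)$ and $t_0,y_0\in\R$, and let $\bd\eta$ be the solution of \eqref{abcd} with $\bd\eta(t_0)=\bd Q(\cdot-y_0)$. Then $T^*=\infty$, and there is $\rho\in C^1([t_0,\infty))$ such that $\rho(t_0)=y_0$ and, for all $t\ge t_0$,
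\begin{gather}
\langle\bd\eta(t),\bd Q'(\cdot-\rho(t))\rangle=0,\label{ortho}\\
\|\bd\eta(t)-\bd Q(\cdot-\rho(t))\|_X\le Cm(t)\le\delta/2,\qquad|\rho'(t)-\omega|\le Cm(t).\label{main}
\end{gather}
\end{proposition}

\subsection{Modulation}
Since $\bd Q\in H^2$, Lemma \ref{LWP} applies, and the function
\[
G(t,y):=\langle\bd\eta(t),\bd Q'(\cdot-y)\rangle
\]
is of class $C^1$. Let $\mathcal O$ be the relatively open set of all $(t,y)\in[t_0,T^*)\times\R$ such that $\|\bd\eta(t)-\bd Q(\cdot-y)\|_X<\delta$. By the choice of $\delta$,
\begin{equation}\label{Gy}
\partial_yG(t,y)=\langle\px\bd\eta(t),\bd Q'(\cdot-y)\rangle\ge\tfrac12\|\bd Q'\|_{L^2}^2\quad\text{on }\mathcal O .
\end{equation}
Both $\pt G$ and $\partial_yG$ are continuously differentiable in $y$. Hence the problem
\[
\rho'=-\frac{\pt G(t,\rho)}{\partial_yG(t,\rho)},\qquad\rho(t_0)=y_0,
\]
has a maximal solution with graph in $\mathcal O$, defined on some interval $[t_0,T)$ with $T\le T^*$. Along it, $G$ keeps its initial value $\langle\bd Q,\bd Q'\rangle=0$, which is \eqref{ortho}. Therefore, on $[t_0,T)$,
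\[
\bd z(t):=\bd\eta(t,\cdot+\rho(t))-\bd Q\quad\text{satisfies}\quad\|\bd z(t)\|_X<\delta,\quad\langle\bd z(t),\bd Q'\rangle=0 .
\]
In particular $\|\bd\eta(t)\|_X\lesssim1$. The map $\nabla S:X\to H^{-1}$ is Lipschitz on bounded sets and vanishes at the translates of $\bd Q$. Together with \eqref{size}, this gives
\begin{equation}\label{grad}
\|\nabla S_h[\bd\eta(t)]\|_{H^{-1}}\le\|\nabla S[\bd\eta(t)]\|_{H^{-1}}+\|h(t)u(t)\|_{L^2}\lesssim\|\bd z(t)\|_X+m(t)^2 .
\end{equation}
Moreover, $(\rho'-\omega)\,\partial_yG(t,\rho)=-\langle\pt\bd\eta+\omega\px\bd\eta,\bd Q'(\cdot-\rho)\rangle$. From \eqref{Gy}, \eqref{Ham}, \eqref{grad} and \eqref{size} we deduce
\begin{equation}\label{drho}
|\rho'(t)-\omega|\lesssim\|\nabla S_h[\bd\eta(t)]\|_{H^{-1}}+\|\bd f(t)\|_{L^2}\lesssim\|\bd z(t)\|_X+m(t).
\end{equation}

\subsection{Energy and momentum estimates}
For $t\in[t_0,T)$, let $Z(t):=\sup_{t_0\le s\le t}\|\bd z(s)\|_X$. We integrate \eqref{dP} from $t_0$ to $t$ and use \eqref{size}:
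\[
\big|P[\bd\eta(t)]-P[\bd Q]\big|\lesssim m(t).
\]
Next we integrate \eqref{dS}, using \eqref{size} and \eqref{grad}. As $|S_h[\bd\eta]-S[\bd\eta]|\lesssim m(t)^2$ at both endpoints, we obtain
\[
\big|S[\bd\eta(t)]-S[\bd Q]\big|\lesssim m(t)^2+m(t)Z(t).
\]
Since $S$ and $P$ are invariant under translations, Lemma \ref{coer} now gives $\|\bd z(t)\|_X^2\lesssim m(t)^2+m(t)Z(t)$. The right-hand side is nondecreasing in $t$, so
\[
Z(t)^2\lesssim m(t)^2+m(t)Z(t),\qquad\text{and hence}\qquad Z(t)\lesssim m(t).
\]
In view of \eqref{drho}, this proves \eqref{main} on $[t_0,T)$, provided that $C\ve_0^{1/2}\le\delta/2$.

Suppose that $T<\infty$. Then $T<T^*$, because $\bd\eta$ is bounded in $X$ on $[t_0,T)$. By \eqref{main}, $\rho$ has a limit $\rho_*$ at $T$, and $(T,\rho_*)\in\mathcal O$. This contradicts the maximality of $T$. Thus $T=T^*=\infty$, and Proposition \ref{unif} is proved.\qed

\subsection{Proof of existence}\label{existence}
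Fix $\ve\in(0,\ve_0)$. For $n\ge1$, let $\bd\eta_n=(\eta_n,u_n)$ and $\rho_n$ be given by Proposition \ref{unif} with $t_0=-n$ and $y_0=x_0-\omega n$. By \eqref{main}, the $\rho_n$ are uniformly Lipschitz, and
\begin{equation}\label{position}
|\rho_n(t)-\omega t-x_0|\le C\int_{-\infty}^tm(s)\,ds\qquad(t\ge-n).
\end{equation}
Uniformly in $n$ and $t$, $\bd\eta_n(t)$ is bounded in $X$, and so $\pt\bd\eta_n(t)$ is bounded in $L^2$ by \eqref{Ham}. Since $\|g\|_{L^\infty}^2\lesssim\|g\|_{L^2}\|g'\|_{L^2}$, the $\bd\eta_n$ are uniformly bounded and uniformly $\frac12$-H\"older continuous in $(t,x)$. By the Arzel\`a--Ascoli theorem, along a subsequence, $\rho_n\to\rho$ and $\bd\eta_n\to\bd\eta=(\eta,u)$ locally uniformly on $\R$ and on $\R^2$, respectively.

At each fixed time $t$, the sequences $\bd\eta_n$, $u_n(\eta_n+h)$ and $u_n^2$ are bounded in $H^1$ and converge locally uniformly, hence weakly in $H^1$. Thus $\bd\eta_n(t)\rightharpoonup\bd\eta(t)$ and $N(t,\bd\eta_n(t))\rightharpoonup N(t,\bd\eta(t))$ in $X$, with bounds uniform in $n$ and $t$. By dominated convergence we may pass to the weak limit in \eqref{Duhamel}, written with initial time $0$. So $\bd\eta$ satisfies this formula for all $t\in\R$, with an integrand that is bounded in $X$. Consequently $\bd\eta\in C(\R,X)\cap L^\infty(\R,X)$, and then $\bd\eta$ belongs to $C^1(\R,L^2)$ and solves \eqref{abcd}.

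The relations \eqref{ortho} and \eqref{position} pass to the limit, and so does the first bound in \eqref{main}, by weak lower semicontinuity of the norm. If $G$ is now defined with the limit $\bd\eta$, then $\rho$ is a continuous solution of $G(t,\rho(t))=0$ along which \eqref{Gy} holds. By the implicit function theorem, $\rho\in C^1(\R)$. Finally, letting $n\to\infty$ in
\[
|\rho_n(t)-\rho_n(s)-\omega(t-s)|\le C\int_s^tm\qquad(s<t)
\]
shows that $|\rho'-\omega|\le Cm$. This proves \eqref{Global}.

\section{End of proof of Main Theorem}\label{S4}

Let $\bd\eta$ and $\rho$ be as in Subsection \ref{existence}. Item (4) and the norm bound in item (3) are special cases of \eqref{Global}. By \eqref{position} for $\rho$,
\[
|\rho(T_\ve)-\omega T_\ve|\lesssim|x_0|+\ve^{-1/2}+\ve^{1/2}T_\ve\lesssim\ve^{1/2}T_\ve .
\]
Hence $\rho(T_\ve)\ge\frac12\omega T_\ve$ if $\ve_0$ is small, which completes item (3).

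For $t\le0$, \eqref{Global} and \eqref{position} give
\[
\|\bd\eta(t)-\bd Q(\cdot-\omega t-x_0)\|_X\lesssim m(t)+\|\bd Q'\|_X\,|\rho(t)-\omega t-x_0|\lesssim\ve^{-1/2}e^{k_0\ve t/2},
\]
and item (1) follows. If $t\le-T_\ve$ and $\ve_0$ is small, then
\[
\ve^{-1/2}e^{k_0\ve t/4}\le\ve^{-1/2}\exp\big(-\tfrac14k_0\ve^{-\delta_0}\big)\le1 ,
\]
so the same bound yields item (2) with $\nu_0=k_0/4$, after enlarging $C_0$. Theorem \ref{MT} is proved.\qed

\end{document}
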